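\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\HH}{\operatorname{H}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\tensor}{\otimes}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\aut}{\operatorname{aut}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\OutDer}{\operatorname{OutDer}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\bL}{\overline{L}}
\newcommand{\bU}{\overline{U}}
\newcommand{\bD}{\overline{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Classifying spaces for fibrations with coformal fiber}
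\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the simply connected classifying space for fibrations with fiber a rationally non-trivial, simply connected, coformal finite complex has infinite rational Lusternik--Schnirelmann category. If the fiber is rationally hyperbolic, then the ring of rational characteristic classes is not finitely generated.

The proof rests on a classification theorem. An infinite dimensional positively graded Lie algebra with finite dimensional homology is either free or defined by one non-degenerate quadratic relation, unless its adjoint cohomology in degrees $\geq 2$ grows faster than any polynomial.
\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a simply connected finite CW-complex and let $\aut_1(X)$ be the monoid of self-maps homotopic to the identity. The space $B\aut_1(X)$ classifies fibrations with fiber $X$ over simply connected bases, and its cohomology is the ring of characteristic classes of such fibrations. An old problem of Schlessinger asks which rational homotopy types arise as classifying spaces of this kind, see \cite[p.~519]{FHT}.

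For fibers with finite dimensional rational homotopy, which need not be finite complexes, the problem has been studied in \cite{LS,BLZ1,BLZ2}. There the classifying space can be as small as an odd sphere or a product of two odd spheres. Finite complexes appear to behave differently. Gatsinzi proved that $B\aut_1(X)$ has infinite category for several classes of fibers, wedges of spheres among them, see \cite{G1,G2} and the account in \cite[\S1]{LS}. This leaves the question of whether the rational category $\cat_0 B\aut_1(X)$ is infinite for every finite complex $X$ that is not rationally contractible.

We answer this question for all coformal $X$. Recall that $X$ is \emph{coformal} if its homotopy Lie algebra
$$L = \pi_*(\Omega X)\tensor \QQ,$$
with zero differential, is a Quillen model for $X$, and that $X$ is \emph{rationally hyperbolic} if $L$ is infinite dimensional.

\begin{theorem} \label{thm:main}
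Let $X$ be a simply connected coformal finite CW-complex which is not rationally contractible. Then
$$\cat_0 B\aut_1(X) = \infty.$$
If $X$ is rationally hyperbolic, then every connected cover of $B\aut_1(X)$ has infinite rational category, and the algebra $\HH^*(B\aut_1(X);\QQ)$ is not finitely generated.
\end{theorem}

In particular, $B\aut_1(X)$ is never rationally equivalent to a finite complex, and there are non-zero characteristic classes in arbitrarily high degrees. A formal space with Koszul cohomology is coformal \cite{Berglund}. The theorem therefore applies to $(d-1)$-connected closed $2d$-manifolds with $d\geq 2$ and middle Betti number at least two, to the configuration spaces of $\RR^n$ for $n\geq 3$, and, by \cite{Dotsenko}, to the moduli spaces $\overline{\mathcal{M}}_{0,n}$ for $n\geq 4$. We do not settle the question for fibers that are not coformal, see Remark \ref{rem:general}.

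For coformal $X$, the rational homotopy of $\aut_1(X)$ is the positive degree part of the adjoint cohomology $\HH^*(L;L)$, cf.~\cite{G3}. The summands $\HH^p(L;L)$ with $p\geq 2$ form a nilpotent Lie algebra, and if this is infinite dimensional then the category is infinite. The use of large nilpotent subalgebras for this purpose goes back to Gatsinzi. The difficulty is to understand the Lie algebras for which this obstruction is absent.

There are two evident families. One consists of the free Lie algebras $\LL(V)$. The other consists of the quotients
$$\LL(V)/(\omega),$$
where $V$ is finite dimensional and positively graded, and $\omega\in \LL^2(V)\subseteq V\tensor V$ is a homogeneous non-degenerate tensor. We call these \emph{surface Lie algebras}. Our main algebraic result is that there are no further examples. A graded vector space $N$ is said to have \emph{polynomial growth} if $\dim N_j$ is bounded by a polynomial in $j$.

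\begin{theorem} \label{thm:algebra}
Let $L$ be an infinite dimensional positively graded Lie algebra over $\QQ$ such that $\HH_*(L;\QQ)$ is finite dimensional. If $\HH^p(L;L)$ has polynomial growth for every $p\geq 2$, then $L$ is a free Lie algebra or a surface Lie algebra.
\end{theorem}

Berglund and Madsen \cite[\S5]{BM} showed that for a highly connected even dimensional manifold with middle Betti number greater than two, $\pi_*(\aut_1(X))\tensor \QQ$ is the Lie algebra of positive degree outer derivations of $L$. This is an analog of the Dehn--Nielsen--Baer theorem. Theorem \ref{thm:algebra} determines how far it extends among coformal spaces.

\begin{corollary} \label{cor:dnb}
Let $X$ be a simply connected, coformal, rationally hyperbolic finite CW-complex. The kernel of the projection
$$\pi_*(\aut_1(X))\tensor \QQ \to \OutDer L = \HH^1(L;L)$$
is finite dimensional if $X$ is rationally a wedge of spheres, or a wedge of spheres with one cell attached along a non-degenerate sum of Whitehead products of the spheres. In all other cases the kernel does not have polynomial growth.
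\end{corollary}

We outline the proof of Theorem \ref{thm:algebra}. An Euler characteristic argument shows that $L$ has many outer derivations. We use them in \S\ref{sec:covers} to prove that the abelianization of the ideal $L_{>n}$ has rank at least $\epsilon$ over the enveloping algebra of $L/L_{>n}$, with $\epsilon>0$ independent of $n$. One may think of this as positivity of a first $\ell^2$-Betti number, computed by approximation as in \cite{Luck}. In \S\ref{sec:dualizing} we deduce that the dualizing module of $L$ is finite dimensional unless $L$ is free, and then that $L$ has global dimension at most two. The two exceptional families are treated in \S\ref{sec:commuting} by constructing commuting derivations, and \S\ref{sec:proofs} contains the proofs of the topological statements.

\section{Lie algebra cohomology and classifying spaces}
In this section we fix notation and recall the model for $B\aut_1(X)$. The Koszul sign rule is in force throughout. Subalgebras and modules are graded, and elements are homogeneous.

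\subsection{Hilbert series} \label{sec:series}
For a graded vector space $N$ which is bounded below and of finite type, let
$$N(t) = \sum_j (\dim N_j)\, t^j.$$
Inequalities between such series refer to their values for $0<t<1$, and the symbols $O$ and $o$ refer to the limit $t\to 1$. If $N$ has polynomial growth, then $N(t) = O((1-t)^{-d})$ for some $d$. If $N$ is a module over a positively graded Lie algebra $\mathfrak{n}$ of finite type, with coinvariants $N_{\mathfrak{n}}$, then Nakayama's lemma gives
\begin{equation} \label{eq:nakayama}
N(t) \leq N_{\mathfrak{n}}(t)\cdot U\mathfrak{n}(t).
\end{equation}
If $N$ is positively graded, then its graded symmetric and exterior squares satisfy
\begin{equation} \label{eq:squares}
S^2N(t),\ \Lambda^2N(t) \ \geq\ \tfrac12\big(N(t)^2 - N(t^2)\big)\ \geq\ \tfrac12\big(N(t)^2 - N(t)\big).
\end{equation}

\subsection{Lie algebras with finite dimensional homology}
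From now on, $L$ denotes a non-zero positively graded Lie algebra over $\QQ$, with enveloping algebra $U$, such that
$$H_* = \HH_*(L;\QQ) = \Tor^U_*(\QQ,\QQ)$$
is finite dimensional. Then $L$ is finitely generated, and its global dimension is the largest $e$ with $H_e\neq 0$. The minimal free resolution of $\QQ$, as a left or right $U$-module, has generators $H_p$ in homological degree $p$. We identify $H_1$ with a minimal space of generators of $L$.

For an $L$-module $N$, the groups $\HH_*(L;N)$ and $\HH^*(L;N)$ are computed by complexes with terms $H_p\tensor N$ and $\Hom(H_p,N)$. They inherit an internal grading from $L$ and $N$, and Hilbert series refer to this grading. In particular, the \emph{weight} $w$ part $\HH^p(L;N)_w$ is represented by cochains that raise degrees by $w$. If $N$ is bounded below and of finite type, then
\begin{equation} \label{eq:chain bound}
\HH_p(L;N)(t) \leq H_p(t)N(t),\qquad \HH^p(L;N)(t) \leq H_p(t^{-1})N(t).
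\end{equation}
With $\chi(t) = \sum_p (-1)^p H_p(t)$, we have identities of formal Laurent series
\begin{equation} \label{eq:euler}
\chi(t)U(t) = 1,\qquad \sum_p (-1)^p \HH^p(L;L)(t) = \chi(t^{-1})L(t).
\end{equation}

\begin{lemma} \label{lemma:basic}
\begin{enumerate}
\item If $y\in L$ is non-zero of odd degree, then $[y,y]\neq 0$.
\item For every $n\geq 0$, the centralizer of $L_{>n}$ in $L$ is finite dimensional.
\item If $L$ is infinite dimensional, then so is $L_{even}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Poincar\'e--Birkhoff--Witt theorem, every subalgebra of $L$ has global dimension at most $e$. This proves (1), and shows that abelian subalgebras have dimension at most $e$. The centralizer of $L_{>n}$ meets $L_{>n}$ in an abelian subalgebra, which gives (2). Statement (3) follows from (1).
\end{proof}

\subsection{The derivation model}
For a dg Lie algebra $\mathfrak{d}$ and $k\geq 1$, let $\mathfrak{d}\langle k\rangle$ be the sub dg Lie algebra formed by the elements of degree $>k$ and the cycles of degree $k$. We use the following result of Sullivan \cite[\S11]{Sullivan}; see also \cite[Ch.~VII]{Tanre} and \cite{G1}. \emph{If $X$ is a simply connected finite CW-complex with minimal Sullivan model $A$, then $(\Der A)\langle 1\rangle$ is a dg Lie algebra model for $B\aut_1(X)$.} Here a derivation has degree $k$ if it lowers cohomological degrees by $k$.

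If $X$ is coformal with homotopy Lie algebra $L$, then $A$ is the Chevalley--Eilenberg algebra of $L$, so $\HH_*(L;\QQ)$ is finite dimensional. Sorting derivations by the word length of their values on generators gives
\begin{equation} \label{eq:der}
\Der A = \prod_{p\geq 0} C^p(L;L),\qquad [C^p,C^q]\subseteq C^{p+q-1},
\end{equation}
with the Chevalley--Eilenberg differential $C^p\to C^{p+1}$. A $p$-cochain of weight $w$ has degree $w+1-p$. Hence
\begin{equation} \label{eq:homotopy}
\pi_k(\aut_1(X))\tensor \QQ \cong \bigoplus_{p=0}^e \HH^p(L;L)_{k+p-1},\qquad k\geq 1.
\end{equation}
The cycles in $C^0$ form the center of $L$, and the cycles in $C^1$ form the Lie algebra $\Der L$.

We also need the mapping theorem of F\'elix and Halperin \cite{FH}, \cite[Theorem 29.5]{FHT}. \emph{If there is a surjection $\mathcal{M}\to \mathcal{M}'$ of simply connected minimal Sullivan algebras over a field of characteristic zero, then $\cat \mathcal{M}\geq \cat \mathcal{M}'$.} The rational category of a simply connected space of finite type is the category of its minimal model. In particular, it does not increase on passing to a connected cover.

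\begin{proposition} \label{prop:criterion}
Let $K$ be a finite extension of $\QQ$, and let $\mathfrak{a}\to (\Der A)\langle 1\rangle\tensor K$ be a morphism of positively graded dg Lie algebras over $K$ that is injective in homology. Suppose that $\mathfrak{a}$ is quasi-isomorphic to an abelian Lie algebra $E$ with zero differential.
\begin{enumerate}
\item If $E_{odd}\neq 0$, then $\cat_0 B\aut_1(X) = \infty$.
\item If $E$ is infinite dimensional, then $B\aut_1(X)$ and all its connected covers have infinite rational category.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(\Lambda Y,d)$ be the minimal model of $B\aut_1(X)$, and let $Z$ be the dual of the suspension of $E$. The given morphism corresponds to a map of Sullivan algebras
$$(\Lambda Y,d)\tensor K\to (\Lambda Z,0).$$
This is surjective on indecomposables, hence surjective. It induces a surjection $\Lambda Y^{>k}\tensor K\to \Lambda Z^{>k}$ for each $k$, where the quotient $\Lambda Y^{>k}$ of $\Lambda Y$ is the minimal model of the $k$-connected cover. In case (1) the algebra $\Lambda Z$ has infinite cup length, and in case (2) so does every $\Lambda Z^{>k}$. The condition $\cat\leq m$ asserts the existence of a homotopy retraction, so it is preserved by extension of scalars. The claims now follow from the mapping theorem.
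\end{proof}

\section{The homology of ideals of finite codimension} \label{sec:covers}
Throughout this section and the next, we assume the hypotheses of Theorem \ref{thm:algebra}: the Lie algebra $L$ is infinite dimensional, and $\HH^p(L;L)$ has polynomial growth for $p\geq 2$.

\subsection{Outer derivations}
Put
$$h_p(w) = \sum_{v\leq w} \dim \HH^p(L;L)_v.$$

\begin{lemma} \label{lemma:many}
There are arbitrarily large $w$ with $h_1(w) > h_0(w)+h_2(w)$.
\end{lemma}

\begin{proof}
Suppose not. Since the center of $L$ is finite dimensional, all the groups $\HH^p(L;L)$ then have polynomial growth. By \eqref{eq:euler}, the series $L(t)$ represents a meromorphic function in the open unit disk. Let $\rho$ be its radius of convergence, so that $0<\rho\leq 1$. For $0<t<\rho$ we have
$$\frac{1}{\chi(t)} = U(t) = \prod_{j \text{ odd}} (1+t^j)^{\dim L_j}\prod_{j \text{ even}}(1-t^j)^{-\dim L_j}\ \geq\ 2^{L(t)}.$$
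If $\rho<1$, then $L(t)$ has a pole at $\rho$, by Pringsheim's theorem. If $\rho=1$, we use instead that the second product has infinitely many non-trivial factors, by Lemma \ref{lemma:basic}(3). In both cases $U(t)$ grows faster than every power of $(\rho-t)^{-1}$ as $t\to \rho$. This is impossible for a rational function.
\end{proof}

\subsection{A uniform rank estimate}
Let $a$ be the smallest even number with $L_a\neq 0$. For $n\geq a$ we write
$$\kk = L_{>n},\qquad \bL = L/\kk,\qquad \bU = U\bL,\qquad W = \kk/[\kk,\kk],$$
suppressing $n$ from the notation. The algebra $\bU$ is Noetherian. Its Hilbert series converges for $|t|<1$ and has a pole of order $\dim \bL_{even}$ at $t=1$. This order is positive, and it tends to infinity with $n$. Shapiro's lemma gives $\HH_p(\kk;\QQ) \cong \HH_p(L;\bU)$, so \eqref{eq:chain bound} implies
\begin{equation} \label{eq:upper}
W(t) = O(\bU(t)),\qquad \HH_2(\kk;\QQ)(t) = O(\bU(t)).
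\end{equation}
The following lower bound is the main step in the proof of Theorem \ref{thm:algebra}.

\begin{proposition} \label{prop:rank}
There is an $\epsilon>0$ such that, for every $n\geq a$,
$$\liminf_{t\to 1} \frac{W(t)}{\bU(t)} \geq \epsilon.$$
\end{proposition}

We begin by choosing two constants that do not depend on $n$. By Lemmas \ref{lemma:basic}(2) and \ref{lemma:many}, there is a $w\geq 1$ such that
\begin{equation} \label{eq:choice w}
h_1(w)-h_0(w)-h_2(w)\geq 1
\end{equation}
and such that no non-zero element of $L_{>w}$ centralizes $L_{>a}$. Let $L^\vee = \bigoplus_j L_j^\vee$ be the coadjoint module, with $L_j^\vee$ in degree $-j$. An element $y\in L$ maps $L_j^\vee$ to $L^\vee_{j-|y|}$. By duality, the second condition on $w$ says that for each $i>w$, the space $L_i^\vee$ is spanned by the subspaces $y\cdot L^\vee_{i+|y|}$ with $y\in L_{>a}$. We may therefore choose $J$ so large that
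\begin{enumerate}
\item[(i)] $J\geq w+|h|$ for every non-zero $h\in H_*$, where $|h|$ is the internal degree, and
\item[(ii)] for $w<i\leq w+a$, the space $L_i^\vee$ is spanned by the subspaces $y\cdot L_{i+|y|}^\vee$ with $y\in L_{>a}$ and $i+|y|\leq J$.
\end{enumerate}

Let $M = \bigoplus_{j\leq J} L_j^\vee$, a finite dimensional submodule of $L^\vee$. The homology of $L$ with coefficients in the diagonal module $M\tensor \bU$ is computed by a complex
$$F = H_*\tensor M\tensor \bU$$
of right $\bU$-modules. Give $h\tensor m\tensor \nu$, with $m\in L_j^\vee$, the weight $j-|h|$. The coproduct of an element $u\in U$ is $u\tensor 1$ plus terms whose second factor has positive degree. Hence the differential of $F$ is the differential of $H_*\tensor M$, which preserves the weight, plus terms that raise the weight. In particular, the elements of weight $>w$ span a subcomplex $F'$. Set $F''=F/F'$.

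\begin{lemma} \label{lemma:quotient}
We have $\HH_1(F'')(t) \geq (1-o(1))\,\bU(t)$.
\end{lemma}

\begin{proof}
By (i), the complexes $H_*\tensor M$ and $H_*\tensor L^\vee$ agree in weights $\leq w$. The homology of the latter is dual to $\HH^*(L;L)$. The finite filtration of $F''$ by weight thus yields a spectral sequence whose first page is $G_p\tensor \bU$ in homological degree $p$, where $G_p$ is a graded vector space of dimension $h_p(w)$. The differentials preserve the total internal degree and lower $p$ by one. It follows that
$$\HH_1(F'')(t) \geq \big(G_1(t)-G_0(t)-G_2(t)\big)\,\bU(t).$$
Now apply \eqref{eq:choice w}.
\end{proof}

\begin{lemma} \label{lemma:sub}
We have $\HH_0(F')(t) = o(\bU(t))$.
\end{lemma}

\begin{proof}
Write $Q_n = \HH_0(F')$. This is the quotient of $\bigoplus_{w<j\leq J} L_j^\vee\tensor \bU$ by the elements
\begin{equation} \label{eq:relation}
y\cdot(m\tensor \nu) = ym\tensor \nu + (-1)^{|y||m|} m\tensor y\nu,\qquad m\in L_j^\vee,\quad w+|y|<j\leq J,
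\end{equation}
where $y$ is a generator of $L$. In fact, \eqref{eq:relation} vanishes in $Q_n$ for every $y\in L$. To see this, write $y=\sum y_iu_i$ in $U$, with the $y_i$ generators. Then $u_i\cdot(m\tensor \nu)$ has components in $L_{j'}^\vee\tensor \bU$ only for $j-|u_i|\leq j'\leq j$, and such $j'$ satisfy $w+|y_i|<j'\leq J$.

Suppose first that $n=a$, and write $\bU_0$ for the algebra $\bU$ in this case. Elements $y\in L_{>a}$ act trivially on $\bU_0$. By \eqref{eq:relation} and (ii), the image of $L_i^\vee\tensor \bU_0$ in $Q_a$ is therefore zero for $w<i\leq w+a$. For $x\in L_a$ and $m\in L_j^\vee$ with $w+a<j\leq J$, we have the relation
$$m\tensor x\nu = -xm\tensor \nu$$
in $Q_a$. Applying this repeatedly, we find that $m\tensor x_1\cdots x_k\nu=0$ in $Q_a$ for all $m$ and $\nu$, whenever $x_1,\ldots,x_k\in L_a$ and $ka\geq J$. Since $L_{<a}$ is concentrated in odd degrees, $\bU_0/(L_a)^k\bU_0$ is finite dimensional. Hence so is $Q_a$.

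For general $n$, let $\mathfrak{n} = L_{>a}/L_{>n}$. The coinvariants of the right $\mathfrak{n}$-module $Q_n$ are $Q_n\tensor_{\bU}\bU_0 = Q_a$. By \eqref{eq:nakayama},
$$Q_n(t)\leq Q_a(t)\cdot U\mathfrak{n}(t) = \frac{Q_a(t)}{\bU_0(t)}\,\bU(t).$$
The fraction tends to zero, because $Q_a(t)$ is a Laurent polynomial and $\bU_0(t)\to \infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rank}]
The exact sequence
$$\HH_1(F)\to \HH_1(F'')\to \HH_0(F')$$
and the two lemmas give $\HH_1(L;M\tensor \bU)(t)\geq (1-o(1))\,\bU(t)$. On the other hand, $M$ has a finite filtration with trivial subquotients, and $\HH_1(L;\bU)\cong W$, so that
$$\HH_1(L;M\tensor \bU)(t)\leq M(t)W(t).$$
The proposition follows with $\epsilon = 1/\dim M$.
\end{proof}

\section{The dualizing module} \label{sec:dualizing}
This section completes the proof of Theorem \ref{thm:algebra}. We keep the notation of \S\ref{sec:covers} and put
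$$\kk_2=[\kk,\kk],\qquad \kk_3 = [\kk,\kk_2],\qquad W_2 = \kk_2/\kk_3.$$
The five term sequence of the quotient map $\kk\to W$ gives an exact sequence of $\bL$-modules
\begin{equation} \label{eq:five term}
\HH_2(\kk;\QQ)\to \Lambda^2 W\to W_2\to 0.
\end{equation}

Let $P_*\to \QQ$ be the minimal resolution by left $U$-modules, and let $P^p=\Hom_U(P_p,U)$. The \emph{dualizing module} is the right $U$-module
$$D = \Ext_U^e(\QQ,U) = \operatorname{coker}\big(P^{e-1}\to P^e\big).$$
It is finitely generated, and non-zero by minimality. For every $L$-module $N$ we have $\HH^e(L;N)\cong D\tensor_U N$.

\subsection{Finiteness of the dualizing module}

\begin{proposition} \label{prop:finite}
If $e\geq 2$, then $D$ is finite dimensional.
\end{proposition}

\begin{proof}
It suffices to bound the dimensions of the finite dimensional quotients $\bD = D/D_{>k}$. Fix one of these. Choose $n$ so large that $\kk$ annihilates $\bD$ and that
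$$\HH^e(L;L)(t) = o(\bU(t)).$$
The latter is possible because $\HH^e(L;L)$ has polynomial growth. Consider the exact sequence
$$\HH^{e-1}(L;L/\kk_2)\to \HH^e(L;W_2)\to \HH^e(L;L/\kk_3).$$
The right hand term is a quotient of $\HH^e(L;L)$. The module $L/\kk_2$ is an extension of the finite dimensional module $\bL$ by $W$. By \eqref{eq:chain bound} and \eqref{eq:upper}, we obtain
\begin{equation} \label{eq:top upper}
\HH^e(L;W_2)(t)\leq (\dim H_{e-1})\,W(t) + o(\bU(t)).
\end{equation}

On the other hand, $\HH^e(L;W_2) = D\tensor_U W_2$ maps onto $\bD\tensor_{\bU}W_2$. This is the space of coinvariants of the diagonal $\bL$-module $\bD\tensor W_2$, so \eqref{eq:nakayama} gives
$$\HH^e(L;W_2)(t)\geq \frac{\bD(t)\,W_2(t)}{\bU(t)}.$$
By \eqref{eq:five term}, \eqref{eq:squares} and \eqref{eq:upper}, we have $W_2(t)\geq \frac12 W(t)^2 - O(\bU(t))$. Hence
\begin{equation} \label{eq:top lower}
\HH^e(L;W_2)(t)\geq (\dim \bD)\,\frac{W(t)^2}{2\,\bU(t)} - o(\bU(t)).
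\end{equation}
Compare \eqref{eq:top upper} with \eqref{eq:top lower}, divide by $W(t)$ and let $t\to 1$. Proposition \ref{prop:rank} yields
$$\dim \bD\leq \frac{2\dim H_{e-1}}{\epsilon},$$
and this bound is independent of $\bD$.
\end{proof}

\subsection{The global dimension}

\begin{lemma} \label{lemma:H1}
The space $\HH_1(L;L)$ does not have polynomial growth.
\end{lemma}

\begin{proof}
Fix $n\geq a$. We have three exact sequences that preserve the internal degree,
\begin{gather*}
\HH_2(\bL;W)\to (W\tensor W)_{\bL}\to \HH_1(L;W),\\
\HH_2(L;\bL)\to \HH_1(L;W)\to \HH_1(L;L/\kk_2),\\
\HH_1(L;L)\to \HH_1(L;L/\kk_2)\to \HH_0(L;\kk_2).
\end{gather*}
The first comes from the Hochschild--Serre spectral sequence, since $\HH_1(\kk;W)=W\tensor W$. The other two come from short exact sequences of coefficients.

Since $L$ is finitely generated, $\kk$ is finitely generated as an ideal. Thus $W$ is a finitely generated module over the Noetherian algebra $\bU$, and $\HH_2(\bL;W)$ is finite dimensional. So is $\HH_2(L;\bL)$. Furthermore, $\HH_0(L;\kk_2) = (W_2)_{\bL}$ is a quotient of $(\Lambda^2W)_{\bL}$. As $W\tensor W = S^2W\oplus \Lambda^2W$, we conclude that
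$$\dim \HH_1(L;L)_j\geq \dim \big((S^2W)_{\bL}\big)_j$$
for all but finitely many $j$. By \eqref{eq:nakayama}, \eqref{eq:squares} and Proposition \ref{prop:rank},
$$(S^2W)_{\bL}(t)\geq \big(\tfrac12\epsilon^2 - o(1)\big)\,\bU(t).$$
The lemma follows, because the order of the pole of $\bU(t)$ at $t=1$ can be made arbitrarily large.
\end{proof}

\begin{proposition} \label{prop:dimension}
We have $e\leq 2$.
\end{proposition}

\begin{proof}
Suppose that $e\geq 3$. The map $P^{e-1}\to P^e$ is the beginning of a free resolution of $D$, and its kernel contains the image of $P^{e-2}$. Hence $\Tor_1^U(D,L)$ is a quotient of $\HH^{e-1}(L;L)$, and it has polynomial growth.

Choose a surjection from $D$ onto a one dimensional module, with kernel $D'$. Up to a shift of internal degrees, there is an exact sequence
$$\Tor_1^U(D,L)\to \HH_1(L;L)\to D'\tensor_U L.$$
The module $D'$ is finite dimensional by Proposition \ref{prop:finite}, and $L$ is a finitely generated $U$-module, so the right hand term is finite dimensional. This contradicts Lemma \ref{lemma:H1}.
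\end{proof}

\subsection{Proof of Theorem \ref{thm:algebra}}
If $e=1$, then $L$ is free. By Propositions \ref{prop:finite} and \ref{prop:dimension}, it remains to treat the case where $e=2$ and $D$ is finite dimensional. We show first that $\dim D=1$, by an argument familiar from the theory of duality groups.

The kernel $Z$ of $P^1\to P^2$ is free, since $e=2$. The groups $\Ext^*_U(D,U)$ are therefore computed by the complex
$$P_2\to P_1\to \Hom_U(Z,U).$$
The first map is injective. The differential $P_1\to P_0$ factors through the second map, because $P^0$ maps into $Z$, so the complex is exact at $P_1$. Thus $\Ext_U^i(D,U)=0$ for $i<2$. Now $D$ is a non-zero iterated extension of one dimensional modules. It follows that the first non-vanishing groups $\Ext_U^i(D,U)$ and $\Ext_U^i(\QQ,U)$ occur for the same $i$; the antipode allows us to pass between left and right modules. Hence $\Ext_U^i(\QQ,U)=0$ for $i\neq 2$.

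This has two consequences. First, $P^0\to P^1\to P^2$ is a free resolution of $D$, so that $\Ext^2_U(D,U)\cong \QQ$. Second, the functor $\Ext_U^2(-,U)$ is exact on finite dimensional modules and multiplies dimensions by $\dim D$. Therefore $(\dim D)^2=1$.

By minimality, $D\tensor_U \QQ$ is dual to $H_2$. So $L$ has a minimal presentation $\LL(V)/(r)$ with a single relation. Let $v_1,\ldots,v_s$ be a basis for $V$ and write $r=\sum r_iv_i$ in the tensor algebra. Then $D\cong U/\sum r_iU$, up to a shift. Since $D$ is one dimensional, the linear parts of the $r_i$ span $V$. In other words, the quadratic part $\omega$ of $r$ is non-degenerate.

The higher terms of $r$ can be removed by an argument of Stasheff \cite{Stasheff}, in the form given in \cite[\S3.5]{BM}. Write $\omega = \sum v_i^\#\tensor v_i$, so that the $v_i^\#$ form a basis for $V$. A derivation $\theta$ of $\LL(V)$ satisfies
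\begin{equation} \label{eq:ev}
\theta(\omega) = \sum_i\,[\theta(v_i^\#),v_i].
\end{equation}
Suppose that $r=\omega+r'+\cdots$, where $r'$ has bracket length $k\geq 3$ and the omitted terms are longer. By \eqref{eq:ev}, there is a derivation $\theta$ of degree zero with $\theta(V)\subseteq \LL^{k-1}(V)$ and $\theta(\omega)=r'$. The automorphism $v\mapsto v-\theta(v)$ of $\LL(V)$ takes $r$ to $\omega$ plus terms of length $>k$. Since $V$ is positively graded, bracket lengths are bounded in the degree of $r$. After finitely many steps we obtain $L\cong \LL(V)/(\omega)$. \qed

\section{Commuting derivations} \label{sec:commuting}
For the two exceptional families of Theorem \ref{thm:algebra}, the cohomology in degrees $\geq 2$ is too small to be of use. In this section we find large abelian Lie algebras among their outer derivations.

\begin{proposition} \label{prop:commuting}
Let $L$ be a finitely generated free Lie algebra or a surface Lie algebra, and suppose that $L$ is infinite dimensional. After a field extension of degree at most two, $L$ admits infinitely many pairwise commuting derivations of distinct positive even degrees, none of which is inner.
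\end{proposition}

\begin{proof}
We begin with $L=\LL(V)/(\omega)$. Certainly $\dim V\geq 2$. Over an extension $K$ of degree at most two, $\omega$ splits off a hyperbolic plane,
$$V = Kx\oplus Kz\oplus V',\qquad \omega = [x,z]+\omega',\qquad \omega'\in \LL^2(V').$$
(An extension is needed only if $V$ is concentrated in a single odd degree, in which case $\omega$ is a symmetric form.) If $V'$ were zero, then $L = \LL(x)\times \LL(z)$ would be finite dimensional. So $V'\neq 0$.

Put $y=x$ if $|x|$ is even and $y=[x,x]$ if $|x|$ is odd. Then $T=\ad_y$ has even degree, and its image is contained in that of $\ad_x$. For odd $k\geq 1$, define a derivation $\theta_k$ of $\LL(Kx\oplus V')$ by
$$\theta_k(x)=0,\qquad \theta_k(v) = T^kv\quad (v\in V').$$
Since $k$ is odd, we have for $v,v'\in V'$
$$\theta_k[v,v'] = [T^kv,v']+[v,T^kv'] = T\Big(\sum_{i+j=k-1}(-1)^i\,[T^iv,T^jv']\Big).$$
Hence $\theta_k(\omega') = -[x,z_k]$ for an element $z_k\in \LL(Kx\oplus V')$ which is quadratic in $V'$. Extend $\theta_k$ to $\LL(V)$ by $\theta_k(z)=z_k$. Then $\theta_k(\omega)=0$, so $\theta_k$ induces a derivation of $L$, of degree $k|y|$.

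The commutator $\eta=[\theta_j,\theta_k]$ annihilates $x$, $V'$ and $\omega$. It follows that $[x,\eta(z)]=0$ in $\LL(V)$. An element of the tensor algebra that commutes with the letter $x$ up to sign is a polynomial in $x$, whereas $\eta(z)$ is quadratic in $V'$. Thus $\eta(z)=0$, and the $\theta_k$ commute.

Give $\LL(V)$ an additional grading with $x$, $V'$ and $z$ in degrees $0$, $1$ and $2$, respectively. Then $\omega$ is homogeneous of degree $2$, so the grading descends to $L$, and $L$ agrees with $\LL(V)$ in degrees $0$ and $1$. In particular $T^kv\neq 0$ in $L$ for $v\neq 0$, so $\theta_k\neq 0$. Since $\theta_k$ preserves the new grading, it can be inner only if it is $\ad_u$ for some $u\in \LL(x)$. As $\LL(x)$ has dimension at most two, this happens for only finitely many $k$.

If $L=\LL(V)$ is free, write $V=Kx\oplus V'$ with $K=\QQ$, and use the same derivations, omitting $z$ and $\omega$.
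\end{proof}

\section{The category of the classifying space} \label{sec:proofs}
We now return to a simply connected coformal finite complex $X$, with minimal model $A$ and homotopy Lie algebra $L\neq 0$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $L$ is finite dimensional. A non-zero element of top degree is central, and its degree is even by Lemma \ref{lemma:basic}(1). It defines a non-bounding cycle of odd degree in $C^0(L;L)$, and $[C^0,C^0]=0$. Proposition \ref{prop:criterion}(1) applies to the line spanned by this cycle.

Now let $L$ be infinite dimensional. We verify the hypothesis of Proposition \ref{prop:criterion}(2), distinguishing two cases.

Suppose that $\HH^p(L;L)$ is infinite dimensional for some $p\geq 2$, and take the largest such $p$. Choose a graded complement $S$ to the coboundaries in $C^p(L;L)$, and write $S=E\oplus S'$, where $E\cong \HH^p(L;L)$ is the space of cocycles in $S$. Put
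$$\mathfrak{d} = S\oplus \prod_{q>p} C^q(L;L).$$
Since $2p-1>p$, it follows from \eqref{eq:der} that all differentials and brackets of elements of $\mathfrak{d}$ lie in the second summand. Thus $\mathfrak{d}$ is a sub dg Lie algebra of $\Der A$, and the projection $\mathfrak{d}\to E$ is a morphism to an abelian Lie algebra with zero differential. The homology of $\mathfrak{d}$ is $\bigoplus_{q\geq p}\HH^q(L;L)$, and it injects into that of $\Der A$. The summands with $q>p$ have finite total dimension. For large $k$, the projection $\mathfrak{d}\langle k\rangle\to E_{\geq k}$ is therefore a quasi-isomorphism with infinite dimensional target, and we may take $\mathfrak{a}=\mathfrak{d}\langle k\rangle$.

Otherwise, $\HH^p(L;L)$ is finite dimensional for all $p\geq 2$. By Theorem \ref{thm:algebra}, $L$ is a free Lie algebra or a surface Lie algebra. Let $\mathfrak{a}\subseteq C^1(L;L)\tensor K$ be the span of the derivations of Proposition \ref{prop:commuting}. It is abelian with zero differential. It injects into the homology of $\Der A\tensor K$, because the derivations are not inner and have distinct degrees.

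This proves that all connected covers of $B=B\aut_1(X)$ have infinite rational category. Finally, suppose that $\HH^*(B;\QQ)$ were finitely generated. It would then be a finitely generated module over a polynomial algebra on classes $f_1,\ldots,f_r$ of even degrees $\geq 4$. Let $B'$ be the homotopy fiber of the corresponding map
$$B_\QQ\to \prod_{i=1}^r K(\QQ,|f_i|).$$
The space $B'$ is simply connected, and the Eilenberg--Moore spectral sequence shows that $\HH^*(B';\QQ)$ is finite dimensional. Hence $B'$ has finite rational category, and so do its connected covers. But $B'$ and $B_\QQ$ have the same $k$-connected cover for large $k$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dnb}]
By \eqref{eq:homotopy} and Lemma \ref{lemma:basic}(2), the kernel agrees with $\bigoplus_{p\geq 2}\HH^p(L;L)$, up to bounded shifts of degrees and finite dimensional summands. If it has polynomial growth, then Theorem \ref{thm:algebra} and its proof show that $L$ is either free, or of the form $\LL(V)/(\omega)$ and of global dimension two. The minimal Quillen model of $X$ is then $\LL(V)$, or $\LL(V\oplus \QQ u)$ with $du=\omega$. These are the models of the spaces in the statement.

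Conversely, for a wedge of spheres $L$ is free and $\HH^{\geq 2}(L;L)=0$. A space of the second kind satisfies rational Poincar\'e duality, and its cohomology is not generated by one element, since it is hyperbolic. By the theorem of Halperin and Lemaire \cite{HL}, the top cell of such a space is rationally inert. This means that $L=\LL(V)/(\omega)$, of global dimension two. Formula \eqref{eq:ev} then identifies $\HH^2(L;L)$ with a shift of $L/[L,L]$, which is finite dimensional.
\end{proof}

\begin{remark} \label{rem:general}
For any simply connected finite complex $X'$, the map $\aut_1(X)\to \aut_1(X\times X')$ is injective on homotopy groups, because it has a retraction as a map of spaces. By the mapping theorem, the statements about category in Theorem \ref{thm:main} thus extend to all products $X\times X'$.

For a general fiber, \eqref{eq:homotopy} is replaced by a spectral sequence \cite{G3}, and the homotopy Lie algebra need not have finite dimensional homology. The arguments of \S\ref{sec:covers} and \S\ref{sec:dualizing} then do not apply. We do not know whether $\cat_0 B\aut_1(X)$ is infinite for every simply connected finite complex that is not rationally contractible.
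\end{remark}

\end{document}
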